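# A test of quantum contextuality on a single spin-1 system at any detection efficiency above one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single spin-1 system can contradict noncontextual hidden variables, but with lossy detectors a hidden variable may also decide which outcomes are recorded. For qutrit tests, the published efficiencies needed to exclude this are 82% or more. Here we prove that every efficiency above 1/2 suffices, with two compatible squared spin components measured per run and no fair-sampling assumption. The proof builds a finite noncontextuality inequality from a configuration of points and lines at many scales. With five directions, the threshold is exactly 3/4. We also give a noncontextual model for all tests with pairs of squared spin components at efficiencies up to $2/(8+\pi)$, so the threshold cannot be brought to zero.

---

Classical physics regards a measurement as reading a value that the system already has. A noncontextual hidden variable (NCHV) theory keeps this view, and requires that the value not depend on which compatible observable is measured with it. Bell [1] and Kochen and Specker [2] showed that no such theory reproduces quantum mechanics for a spin-1 particle. Klyachko, Can, Binicioğlu and Shumovsky (KCBS) [3] reduced the conflict to one inequality with five observables.

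Kong *et al.* [4] tested this inequality on the electron spin of one nitrogen-vacancy center. They obtained $2.196\pm0.025$ against the bound 2, and left the detection loophole for future work. Later experiments on a superconducting qutrit [5] and on trapped ions [6,7] avoided that loophole by using nearly perfect readout.

Much less is known about how much loss a qutrit test can tolerate. Larsson [8] included missed detections in Kochen–Specker inequalities, which allow only very small error rates. The regular pentagram of Refs. [3,4], with a missed detection counted as zero, needs an efficiency above $2/\sqrt5\approx0.894$. A recent photonic test has the same loss limit [9]. The lowest published figure that we know of is 0.82, obtained for nine observables in a postselected analysis [10]. For Bell tests on two qubits, Eberhard [11] reached 2/3 by concentrating on rare events (see also [12]). Tests of generalized noncontextuality have no efficiency threshold [13], but they concern a different notion of classicality and rely on operational equivalences.

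In this letter we establish three results for a spin-1 system read with efficiency $\eta$.

(i) Five directions can exclude all NCHV models if and only if $\eta>3/4$.

(ii) For every $\eta>1/2$, some finite set of directions excludes all NCHV models.

(iii) For $\eta\leqslant2/(8+\pi)\approx0.179$, every finite set of directions measured in pairs has an NCHV model, in every state.

The main result is (ii). All three results are theoretical.

We first specify the scheme. A nonzero vector $\ell\in\mathbb R^3$, taken up to scale, defines the rank-one projector $L_\ell=\mathbb 1-S_\ell^2$. The system is in the state $|\psi\rangle$ with $S_z|\psi\rangle=0$, so that $\langle L_\ell\rangle_\psi=p_\ell=\ell_z^2/|\ell|^2$. A run measures one direction or two orthogonal directions. Each measurement reports its outcome with probability $\eta$ and is otherwise silent, independently of the outcomes and of the other detector.

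Let $Y_\ell\in\{0,1\}$ indicate that $L_\ell=1$ is reported, and let $Z_\ell\in\{0,1\}$ indicate that $L_\ell=0$ is reported. For $u\perp v$, quantum mechanics predicts

$$
\begin{gathered}
\langle Y_u\rangle=\eta p_u,\qquad \langle Z_u\rangle=\eta(1-p_u),\qquad \langle Y_uY_v\rangle=0,\\
\langle Y_uZ_v\rangle=\eta^2p_u,\qquad \langle Z_uZ_v\rangle=\eta^2(1-p_u-p_v)=\eta^2p_{u\times v}.
\end{gathered}\tag{1}
$$

These numbers determine the statistics of a run. An NCHV model is any probability distribution over assignments of 0, 1 or "silent" to the directions that reproduces Eq. (1). Silence may thus depend on the hidden variable in any way, and no run is discarded.

Consider five cyclically orthogonal directions $v,u,x,u',w$. Every assignment obeys

$$
I_5=Y_uZ_v+Y_uZ_x+Y_{u'}Z_x+Y_{u'}Z_w-Z_vZ_w-Y_u-Y_{u'}-Z_x\leqslant0. \tag{2}
$$

This is the sum of the two elementary inequalities

$$
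Y_uZ_v+Y_{u'}Z_w-Z_vZ_w\leqslant Y_u+Y_{u'}-Y_uY_{u'},\qquad (Y_u+Y_{u'}-1)Z_x\leqslant Y_uY_{u'}.
$$

It is also the inequality $\sum_iL_i-\sum_iL_iL_{i+1}\leqslant2$ of Ref. [4], with silence counted as 0 for $u,u'$ and as 1 for the other three directions.

We apply Eberhard's idea to a Hardy-type pentagon [14]. For $a>0$, take

$$
v=(0,1,1),\quad u=(1,-a,a),\quad x=(-a,0,1),\quad u'=(1,a,a),\quad w=(0,-1,1).
$$

Then $p_u=p_{u'}=a^2/(1+2a^2)$, $1-p_x=a^2/(1+a^2)$ and $p_{v\times w}=0$. Equation (1) gives

$$
\langle I_5\rangle=\frac{\eta a^2\,[\,4\eta-3-4(1-\eta)a^2\,]}{(1+a^2)(1+2a^2)}. \tag{3}
$$

For any $\eta>3/4$ this is positive when $a$ is small. For example, $a=1/2$ gives a violation at all $\eta>4/5$.

No state and no choice of five directions does better. Two distinct directions have only one common orthogonal direction, so the orthogonality graph has no 4-cycle. On at most five vertices it is therefore either a pentagon or a chordal graph. On a chordal graph, consistent distributions on the cliques always extend to a joint distribution [15], which is an NCHV model.

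For the pentagon we adapt the models of Massar and Pironio [16]. With probability 1/16, all five directions are silent. Otherwise one direction, chosen uniformly, is silent. The other four form a path, and they report values drawn from the Markov chain that has the lossless pair distributions. A given direction then reports with probability $\frac{15}{16}\cdot\frac45=\frac34$, and a given orthogonal pair with probability $\frac{15}{16}\cdot\frac35=\frac9{16}$. The reported values have the correct distributions, so this is a model for $\eta=3/4$. Discarding reports independently gives a model for each smaller $\eta$. This proves (i).

To go below 3/4 we use many directions, described by points and lines in a plane with coordinates $(\xi,\zeta)$. For small $t>0$, the point $(\xi,\zeta)$ stands for the direction $x=(t\xi,t\zeta,1)$. The line $\zeta=m\xi+b$ stands for $u=(m,-1,tb)$. If the point lies on the line, then $x\perp u$ exactly.

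For any point and any line, the auxiliary direction $w(x,u)=x\times u$ is orthogonal to both. Using $x\times w=(x\cdot u)x-|x|^2u$, we find as $t\to0$

$$
\frac{p_u}{t^2}\to q_u=\frac{b^2}{1+m^2},\qquad \frac{1-p_x}{t^2}\to\xi^2+\zeta^2,\qquad \frac{p_{x\times w}}{t^2}\to\frac{(\zeta-m\xi)^2}{1+m^2}. \tag{4}
$$

Every assignment satisfies

$$
(Y_u-Z_x)Z_w\leqslant Y_u(1-Z_x). \tag{5}
$$

We shall attach two families of lines to each point $x$. Lines of the first family pass through $x$, and we count $Y_uZ_x$ for them. Lines of the second family are almost parallel to the segment from the origin to $x$, and we count the left side of Eq. (5) for them. An assignment can gain from the first family only if $Z_x=1$, and from the second only if $Z_x=0$. Quantum mechanics gains about $\eta^2p_u$ from each. If no assignment can make $Y$ look different on the two families, the comparison is between $2\eta^2$ and $\eta$. We achieve this on average over many scales, a device familiar from Bourgain's work on distances in dense sets [17].

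Fix $\eta>1/2$ and an integer $D$ such that $\varepsilon=1/D<(\eta-\frac12)/27$. Starting from $\rho_1=1$, define

$$
\theta_k=\frac{\varepsilon}{(4D\rho_k)^2},\qquad c_k=\left\lceil\frac{2}{(\varepsilon\theta_k)^2}\right\rceil,\qquad \rho_{k+1}=8Dc_k^2\rho_k. \tag{6}
$$

The $\theta_k$ decrease and lie in $(0,1)$. We write $y_+=\max(y,0)$, and we will use $(|y|-\theta)_+\leqslant y^2/4\theta$.

The scales are weighted according to the following estimate. *There are an integer $K$ and weights $\omega_1,\dots,\omega_K\geqslant0$, summing to one, such that every martingale $f_1,\dots,f_{K+1}$ with values in $[0,1]$ satisfies*

$$
\sum_{k=1}^K\omega_k\,\mathbb E\big(|f_{k+1}-f_k|-\theta_k\big)_+\leqslant\varepsilon\,\mathbb Ef_1. \tag{7}
$$

To prove it, set $k_0=0$ and $\tau_0=1$. For $\nu=1,\dots,4D$, let

$$
k_\nu=k_{\nu-1}+\lceil D/\tau_{\nu-1}\rceil,\qquad \tau_\nu=\theta_{k_\nu}.
$$

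Take $K=k_{4D}$. In the $\nu$th group, $k_{\nu-1}<k\leqslant k_\nu$, take $\omega_k=1/[4D(k_\nu-k_{\nu-1})]$.

The function $\Gamma_\nu(y)=\min(y,\tau_{\nu-1})-\min(y,\tau_\nu)$ is nonnegative and nondecreasing. The increment $\Delta_k=|f_{k+1}-f_k|$ is at most $\max(f_k,f_{k+1})$. For $k$ in the $\nu$th group we have $\theta_k\geqslant\tau_\nu$, and therefore

$$
(\Delta_k-\theta_k)_+\leqslant(\Delta_k-\tau_{\nu-1})_++\Gamma_\nu(\Delta_k)\leqslant\frac{\Delta_k^2}{4\tau_{\nu-1}}+\Gamma_\nu(f_k)+\Gamma_\nu(f_{k+1}). \tag{8}
$$

Martingale increments are orthogonal, so $\sum_k\mathbb E\Delta_k^2\leqslant\mathbb Ef_{K+1}^2\leqslant\mathbb Ef_1$. The first term on the right of Eq. (8) thus has average at most $\varepsilon\mathbb Ef_1/4$ in each group.

For the other terms, put $e_\nu=\mathbb E\min(f_{k_\nu+1},\tau_\nu)$. By concavity, $\mathbb E\min(f_l,\tau)$ is nonincreasing in $l$. Hence $\mathbb E\Gamma_\nu(f_l)\leqslant e_{\nu-1}-e_\nu$ for $k_{\nu-1}+1\leqslant l\leqslant k_\nu+1$. These bounds telescope and contribute at most $2e_0/(4D)=\varepsilon\mathbb Ef_1/2$. This proves Eq. (7).

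We can now list the directions. Define the integers

$$
h_k=\rho_{K+1}/\rho_k\quad(1\leqslant k\leqslant K+1),\qquad N=h_1!,\qquad M=h_1N,
$$

so that $\varepsilon h_k=8c_k^2h_{k+1}$. The lines are labelled $u=(i,j)$, with $0\leqslant i<M$ and $j\in J=\{N,\dots,2N-1\}$. Line $(i,j)$ has slope $m=i/M$ and intercept $b=j/N$, so $\frac12\leqslant q_u\leqslant4$. A bar denotes the uniform average over the lines.

Cut the integers into the intervals $[rh_kN,(r+1)h_kN)$, which we call intervals of level $k$. Two lines belong to the same *cell* of level $k$ if they have the same $j$, and their indices $i$ are congruent modulo $N$ and lie in one such interval. Let $P_k$ replace a function on the lines by its average over each cell of level $k$. The cells are nested, so $P_1f,\dots,P_{K+1}f$ is a martingale under the uniform distribution on the lines.

The points of level $k\leqslant K$ are labelled $x=(n,s)$. Here $n$ belongs to

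$$
\mathcal N_k=\{2c_kh_{k+1}r:\ r=c_k,\dots,2c_k-1\}\subset[\varepsilon h_k/4,\ \varepsilon h_k/2).
$$

The integer $s$ runs over $[0,M)$, omitting the first fraction $\varepsilon$ of every interval of level $k$. The point has coordinates $(\xi,\zeta)=(h_1/n,\ s/(nN))$ and weight $\mu_x=\omega_k/(c_kM)$. Since $0\leqslant\zeta<\xi\leqslant4D\rho_k$,

$$
\theta_k(\xi^2+\zeta^2)\leqslant2\varepsilon. \tag{9}
$$

The point $(n,s)$ lies on the line $(i,j)$ exactly when $i=s-nj$. Let $d_j$ be the remainder of $nj$ modulo $N$. The averages over the two families attached to $x$ are

$$
Af(x)=\frac1N\sum_{j\in J}f(s-nj,j),\qquad Bf(x)=\frac1N\sum_{j\in J}(P_{k+1}f)(s-d_j,j). \tag{10}
$$

We have $0\leqslant d_j\leqslant nj<\varepsilon h_kN$. Because of the omitted values of $s$, both $(s-nj,j)$ and $(s-d_j,j)$ are among our lines, and they lie in the same cell of level $k$.

Write $Bf(x)=\sum_u\sigma_{xu}f(u)$. The coefficients $\sigma_{xu}$ are nonnegative, sum to one, and vanish unless $|s-i|\leqslant2h_{k+1}N$. Whenever $\sigma_{xu}>0$, therefore,

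$$
(\zeta-m\xi)^2=\Big(\frac{s-i}{nN}\Big)^2\leqslant c_k^{-4}\leqslant\varepsilon. \tag{11}
$$

For fixed $n$ and $j$, each of the maps $s\mapsto s-nj$ and $s\mapsto s-d_j$ is injective and misses a fraction $\varepsilon$ of $[0,M)$. Also, $P_{k+1}$ preserves the mean and does not increase the maximum. For $f\geqslant0$ it follows that

$$
\bar f-\varepsilon\max f\leqslant\sum_x\mu_xAf(x)\leqslant\bar f,\qquad\text{and likewise for }B. \tag{12}
$$

The second estimate we need says that $A$ hardly sees structure inside the cells of the next level. *If $f$ takes values in $[0,1]$ and $g=f-P_{k+1}f$, then*

$$
\frac1{c_kM}\sum_{x\text{ of level }k}[Ag(x)]^2\leqslant\varepsilon\theta_k\,\bar f. \tag{13}
$$

To prove it, extend $g$ by zero to $\mathbb Z\times J$ and use the inner product $(g,g')=\frac1{MN}\sum gg'$. Then $\|g\|^2\leqslant\bar f$. For all $s\in\mathbb Z$ put $A_ng(s)=\frac1N\sum_jg(s-nj,j)$, and define $T_ng(i,j)=A_ng(i+nj)$. The operator $T_n$ is the orthogonal projection onto functions of $i+nj$, and $\|T_ng\|^2=\frac1M\sum_s[A_ng(s)]^2$. So the left side of Eq. (13) is at most $(g,Tg)$, where $T=c_k^{-1}\sum_{n\in\mathcal N_k}T_n$.

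Take distinct $n,n'\in\mathcal N_k$ and put $\delta=n'-n$. The substitution $s=i+nj$ gives

$$
(T_ng,T_{n'}g)=\frac1M\sum_sA_ng(s)\,A_{n'}(Cg)(s),\qquad Cg(i,j)=\frac1N\sum_{j'\in J}g(i+\delta j',j).
$$

Hence $|(T_ng,T_{n'}g)|\leqslant\|g\|\,\|Cg\|$.

Since $|\delta|<h_1$, the step $\delta$ divides $N$. In any interval of level $k+1$ that contains neither end of the progression $i+\delta J$, the terms of the progression therefore form a union of cells. The sum of $g$ over each cell is zero. Only the first and last $h_{k+1}N/|\delta|$ terms can thus contribute to $Cg$. As $|\delta|\geqslant2c_kh_{k+1}$, the function $|Cg|$ is bounded by $1/N$ times a sum of at most $N/c_k$ fixed translates of $|g|$. This gives $\|Cg\|\leqslant\|g\|/c_k$.

Adding the diagonal and off-diagonal terms, we get $\|Tg\|^2\leqslant2\|g\|^2/c_k$. Thus $(g,Tg)\leqslant\sqrt{2/c_k}\,\|g\|^2$, and Eq. (13) follows from Eq. (6).

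Now take any assignment and regard $Y$ as a function on the lines. The lines $(s-nj,j)$ and $(s-d_j,j)$ share a cell of level $k$, so $P_kY$ agrees on them. At a point of level $k$ we therefore have

$$
\begin{aligned}
AY-BY={}&A(Y-P_{k+1}Y)+A(P_{k+1}Y-P_kY)\\
&+\frac1N\sum_j(P_kY-P_{k+1}Y)(s-d_j,j).
\end{aligned}
$$

Call the three terms $\beta_1,\beta_2,\beta_3$. Since $Z_x\in\{0,1\}$,

$$
Z_x(AY-BY-3\theta_k)\leqslant\sum_{l=1}^3(|\beta_l|-\theta_k)_+.
$$

Sum this over the points with the weights $\mu_x$. By Eq. (13), the term with $\beta_1$ contributes at most $\varepsilon\bar Y/4$. For $\beta_2$ and $\beta_3$, use the convexity of $y\mapsto(|y|-\theta_k)_+$ and the injectivity noted before Eq. (12). Each contribution is then at most the left side of Eq. (7) for the martingale $P_kY$, and so at most $\varepsilon\bar Y$. Altogether,

$$
\sum_x\mu_xZ_x\big[AY(x)-BY(x)-3\theta_k\big]\leqslant3\varepsilon\bar Y, \tag{14}
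$$

where $k$ always denotes the level of $x$.

This yields the noncontextuality inequality

$$
I=\sum_x\mu_x\Big[Z_x\,AY(x)+\sum_u\sigma_{xu}(Y_u-Z_x)Z_{w(x,u)}-3\theta_kZ_x\Big]-(1+3\varepsilon)\bar Y\leqslant0. \tag{15}
$$

Indeed, by Eq. (5) the square bracket is at most $BY+Z_x(AY-BY-3\theta_k)$. By Eqs. (12) and (14), the weighted sum of this quantity is at most $(1+3\varepsilon)\bar Y$.

Every product in Eq. (15) involves two orthogonal directions, so Eq. (1) gives its quantum value. The configuration is finite and fixed, and we may let $t\to0$ term by term using Eq. (4). Equation (12) with $f=q$ bounds the two positive sums, and Eqs. (11) and (9) bound the two negative ones:

$$
\begin{aligned}
\lim_{t\to0}\frac{\langle I\rangle}{t^2}&\geqslant2\eta^2(\bar q-4\varepsilon)-\eta^2\varepsilon-6\eta\varepsilon-(1+3\varepsilon)\eta\bar q\\
&\geqslant\eta\big[(2\eta-1)\bar q-27\varepsilon\big]\geqslant\eta\big[\eta-\tfrac12-27\varepsilon\big]>0.
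\end{aligned}\tag{16}
$$

For all sufficiently small $t$, quantum mechanics violates Eq. (15). This proves (ii).

Two features of Eqs. (2) and (15) reduce the demands on the apparatus. First, neither has a constant term, so runs in which the system is lost before measurement only rescale the violation. Second, each direction enters through $Y$ alone or through $Z$ alone. In Eq. (15) this holds for small $t$, because lines, points and auxiliary directions tend to $(m,-1,0)$, $(0,0,1)$ and $(1,m,0)$ with $0\leqslant m<1$. A detector that clicks for just one of the two outcomes is therefore enough.

We turn to (iii). The $L_\ell$ are real matrices, so only the real part of the density matrix matters. That real part is a mixture of rotated copies of $|\psi\rangle$, so it suffices to treat $|\psi\rangle$. The statistics that have NCHV models form a closed set, so after a small rotation we may assume that no direction lies along $z$.

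Represent each direction by a unit vector with $\ell_z\geqslant0$ and azimuth $\varphi$. The azimuths of two orthogonal directions are separated by an angle $\alpha\in[\pi/2,\pi]$, with

$$
(1-p)(1-p')\sin^2\alpha=1-p-p'. \tag{17}
$$

In particular, a half-open quarter of the azimuth circle never contains an orthogonal pair. Let $Q$ and $Q'$ be independent, uniformly rotated quarters. Put $\kappa=4+\pi/2$ and suppose that $\eta\leqslant1/\kappa=2/(8+\pi)$. The model mixes three strategies. All coin tosses are independent, and a direction is silent unless stated otherwise.

The first strategy has probability $4\eta$ and draws $\gamma$ uniformly from $[0,1]$. A direction reports 1 if $\varphi\in Q$ and $p>\gamma$. It reports 0 with probability $4\eta$ if $\varphi\in Q'\setminus Q$ and $p<1-\gamma$. If $u$ reports 1, every $v\perp u$ lies outside $Q$ and has $p_v<1-\gamma$, so $v$ reports 0 with probability $\eta$. This strategy contributes $\eta p_u$ to $\langle Y_u\rangle$, $\eta^2p_u$ to $\langle Y_uZ_v\rangle$ and $3\eta^2(1-p_u)$ to $\langle Z_u\rangle$. It contributes nothing to $\langle Y_uY_v\rangle$ or $\langle Z_uZ_v\rangle$.

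The second strategy has probability $2\pi\eta^2$ and draws a uniform angle $\varphi_0$. A direction reports 0 with probability $(1-p)H(\varphi-\varphi_0)$. Here $H(\varphi)$ equals 1 on $[0,\pi/2)$, $-\sin2\varphi$ on $[\pi/2,\pi)$, and 0 on the rest of the circle. For $\alpha\in[\pi/2,\pi]$,

$$
\int_0^{2\pi}H(\varphi)H(\varphi+\alpha)\,d\varphi=-\int_\alpha^\pi\sin2\varphi\,d\varphi=\sin^2\alpha.
$$

By Eq. (17), this strategy contributes $\eta^2(1-p_u-p_v)$ to $\langle Z_uZ_v\rangle$. It also contributes $(1+\pi/2)\eta^2(1-p_u)$ to $\langle Z_u\rangle$.

The third strategy has probability $4(\eta-\kappa\eta^2)\geqslant0$. A direction with $\varphi\in Q$ reports 0 with probability $1-p$. This adds $(\eta-\kappa\eta^2)(1-p_u)$ to $\langle Z_u\rangle$ and nothing to any product.

The three probabilities sum to $8\eta-16\eta^2\leqslant1$. With the remaining probability all directions are silent. The contributions add up to Eq. (1), which proves (iii).

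Two limitations matter for an experiment. First, the predictions (1) assume exact compatibility and no false clicks. Small departures can be treated with known corrections [18,19], but our violations become small near the thresholds, and so does the tolerance to such errors. Unlike the individual measurements of Ref. [4], the scheme also requires coincidences between two compatible measurements. Second, the number of directions in Eq. (15) is enormous. Result (ii) establishes what is possible in principle, and the five directions of Eq. (3) are the practical proposal.

In summary, a single spin-1 system contradicts noncontextual hidden variables, without fair sampling, at every detection efficiency above 1/2. This is below the previous qutrit figures of 0.894 and 0.82, and below Eberhard's 2/3 for two qubits. With five directions the threshold is exactly 3/4. Over all finite sets of directions measured in pairs, it lies between $2/(8+\pi)$ and 1/2. Whether it equals 1/2 remains open.

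---

[1] J. S. Bell, Rev. Mod. Phys. **38**, 447 (1966).

[2] S. Kochen and E. P. Specker, J. Math. Mech. **17**, 59 (1967).

[3] A. A. Klyachko, M. A. Can, S. Binicioğlu, and A. S. Shumovsky, Phys. Rev. Lett. **101**, 020403 (2008).

[4] X. Kong *et al.*, "An experimental test of the non-classicality of quantum mechanics using an unmovable and indivisible system," arXiv preprint (October 2012).

[5] M. Jerger *et al.*, arXiv:1602.00440.

[6] F. M. Leupold *et al.*, arXiv:1706.07370.

[7] P. Wang *et al.*, arXiv:2112.13612.

[8] J.-Å. Larsson, Europhys. Lett. **58**, 799 (2002).

[9] J. Liu, B. Olamaei, L. Zhang, A. Asadian, and S. Rahimi-Keshari, arXiv:2605.18112.

[10] J. Thompson, R. Pisarczyk, P. Kurzyński, and D. Kaszlikowski, arXiv:1301.3496.

[11] P. H. Eberhard, Phys. Rev. A **47**, R747 (1993).

[12] J.-Å. Larsson and J. Semitecolos, arXiv:quant-ph/0006022.

[13] J. H. Selby, D. Schmid, E. Wolfe, A. B. Sainz, R. Kunjwal, and R. W. Spekkens, Phys. Rev. Lett. **130**, 230201 (2023).

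[14] A. Cabello, P. Badziąg, M. Terra Cunha, and M. Bourennane, Phys. Rev. Lett. **111**, 180404 (2013).

[15] N. N. Vorob'ev, Theory Probab. Appl. **7**, 147 (1962); R. Ramanathan, A. Soeda, P. Kurzyński, and D. Kaszlikowski, Phys. Rev. Lett. **109**, 050404 (2012).

[16] S. Massar and S. Pironio, Phys. Rev. A **68**, 062109 (2003).

[17] J. Bourgain, Israel J. Math. **54**, 307 (1986).

[18] O. Gühne *et al.*, Phys. Rev. A **81**, 022121 (2010).

[19] J. V. Kujala, E. N. Dzhafarov, and J.-Å. Larsson, Phys. Rev. Lett. **115**, 150401 (2015).
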